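# A short proof of geometry-dependent linearization for k-submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal proved that the multilinear extension of a nonnegative, possibly non-monotone, $k$-submodular function is upper-linearizable over every down-closed support region. His coefficient depends on the diagonal level $\zeta$ of the region and is piecewise algebraic. We give a short, self-contained proof with the coefficient $1/(2-\theta\zeta)$, where $\theta$ is an explicit constant depending on $k$. This is at least Aggarwal's coefficient for every $k$ and $\zeta$, and it is never below $1/2$. In particular, it raises the approximation ratio under a matroid constraint from $0.48$ to $1/2-\varepsilon$.

## 1. Introduction

### Setting

Let $V$ be a set of $n\ge1$ elements and let $k\ge2$. A *labeling* is a map $V\to\{0,1,\dots,k\}$, where label $0$ means unselected. The empty labeling is written $0$. Call $a\in\mathbb R^k$ *pairwise monotone* if $a_i+a_j\ge0$ for all $i\ne j$.

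For a function $f$ on labelings, the *marginal vector* of an unselected element lists the gains from giving it each of the $k$ labels. The function is *$k$-submodular* if every marginal vector is pairwise monotone and can only decrease when more elements are labeled. This is the characterization of Ward and Živný [13].

Write $|z|=\sum_i z_i$, $\Delta=\{z\in\mathbb R^k_{\ge0}:|z|\le1\}$ and $\mathcal D=\Delta^V$. For $x\in\mathcal D$, the *multilinear extension* $F(x)$ is the expected value of $f$ when each $v$ independently receives label $i\ge1$ with probability $x_{v,i}$ [14]. For a compact convex down-closed set $P\subseteq[0,1]^V$, put
$$\mathcal K(P)=\{x\in\mathcal D:(|x_v|)_{v\in V}\in P\}.$$

### Previous results

The main theorem of Aggarwal [1, §3.3] concerns triples $(c',\omega,\mu)$ that are *admissible at level* $\zeta\in[0,1]$. This means that they pass certain polynomial tests, which we recall as needed in Section 4.

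**Theorem A ([1]).** *Suppose $\zeta\mathbf 1\in P$ and $(c',\omega,\mu)$ is admissible at level $\zeta$. Put $\alpha=(1-\omega)/(1+c')$. There are an action map $p:\mathcal K(P)\to\mathcal K(P)$, independent of $f$, and a field $g_f(x)$, linear in $f$, such that every nonnegative $k$-submodular $f$ satisfies*
$$\alpha F(y)+\frac{c'}{1+c'}f(0)\le F(p(x))+\alpha\langle g_f(x),y-x\rangle\qquad(x,y\in\mathcal K(P)).$$

By constructing admissible triples, [1] obtains a continuous nondecreasing profile of coefficients $\underline\alpha_k(\zeta)$.

- At $\zeta=0$ it is $0.4456\ldots$ for $k=2$ and $0.4541\ldots$ for $k\ge3$.
- At $\zeta=1$ it is $1/2$ for $k=2$, $(\sqrt{17}-3)/2$ for $k=3,4$, and $k/(2k-1)$ for $k\ge5$. The offline ratios for $k=2$ and $k=3$ were known before [8, 9].

Because the field does not depend on $y$, these coefficients hold both offline and online.

Later papers improve the offline ratio for particular constraints. They obtain $1/2$ for a cardinality or knapsack constraint [4], $1/2-\varepsilon$ for a fixed number of knapsacks [5], and $0.48$ for a matroid [12]. Their actions depend on the objective, so they do not yield Theorem A. To our knowledge, the proof in [1] is the only previous one.

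### What is new

Throughout the paper,
$$c=\begin{cases}1,&k=2,\\ \max\Big\{\frac{\sqrt{17}-1}{4},\,1-\frac1k\Big\},&k\ge3,\end{cases}\qquad \theta=1-c,\qquad b=\frac1{1+c}.$$
Thus $0\le\theta\le1/k$ and $1-b=bc$. For $k\ge3$ we also have $c\ge7/9$ and $2c^2+c\ge2$.

**Theorem 1.** *Let $0<\alpha\le b$ and $x\in\mathcal D$. There are a point $p(x)\in\mathcal D$, independent of $f$, and a vector $g_f(x)$, linear in $f$, such that*
$$|p(x)_v|=\frac{\alpha|x_v|}{1-\alpha+\alpha\theta|x_v|}\qquad(v\in V)\tag{1}$$
*and, for every $k$-submodular $f$ and every $y\in\mathcal D$,*
$$\alpha F(y)+(1-\alpha)f(0)\le F(p(x))+\alpha\langle g_f(x),y-x\rangle .\tag{2}$$

**Corollary 2.** *If $\zeta\mathbf 1\in P$ and*
$$0<\alpha\le\alpha_k(\zeta):=\frac1{2-\theta\zeta},$$
*then $p$ maps $\mathcal K(P)$ into itself. Moreover, $\alpha_k(\zeta)\ge\underline\alpha_k(\zeta)$ for all $k$ and $\zeta$, and Theorem A follows.*

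The profile $\alpha_k$ is continuous and nondecreasing, with $\alpha_k(0)=1/2$ and $\alpha_k(1)=b$. With polynomially many value queries it is optimal for $k=2$ [6, 13]. For every $k$ it is within $1/(4k-2)$ of the oracle bound $k/(2k-1)$ of [3]. Section 5 gives unbiased estimates of $g_f$ in the four feedback models of [1] and derives the algorithmic guarantees.

### The idea

The proof in [1] replaces the comparator $y$ by the action in one sweep over the elements. A single sweep is wasteful on blocks $x_v$ of small mass. Compensating for this takes an auxiliary chain, a three-parameter family of rules, and a bivariate polynomial inequality. Choosing the parameters then takes common-tangent constructions and roots of polynomials of degree up to six [1, §3 and Appendices B–C].

We instead grow the action continuously while the weight on the comparator decreases to zero. The inequality needed for a general block follows by minimax from a dichotomy: either one label suffices, or the rule for a block of mass one does. The growth rate integrates exactly to (1), so there are no parameters to optimize. The price is that label distributions are found by small linear programs, where [1] has a sorting procedure.

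Several ingredients come from earlier work.

- Hybrid comparisons are standard [2, 8].
- Potentials with a varying weight on the hybrid appear in [4, 12], and our growth process resembles measured continuous greedy [7].
- The vectors $\varphi_\ell$ below, and the distribution in Lemma 3 for $k\ge3$, are taken from [1].
- The minimax step is in the spirit of Soma's use of approachability [11].

No lemma of these papers is used to prove Theorem 1 or Corollary 2.

## 2. One block

Let $e_1,\dots,e_k$ be the unit vectors of $\mathbb R^k$, and put $e_0=0$. The *excess* of a vector $h\ge0$ is $E(h)=(2\max_i h_i-|h|)_+$. If the excess is positive, the largest coordinate is called *dominant*. A nonnegative vector with zero excess is *balanced*.

If $h$ is balanced and $a$ is pairwise monotone, then $h\cdot a\ge0$. This is clear if $a\ge0$. If some $a_j<0$, then every other $a_i$ is at least $|a_j|$, so $h\cdot a\ge|a_j|(|h|-2h_j)\ge0$.

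A *move* consists of a probability vector $q\in\mathbb R^k$ and vectors $\varphi_0,\dots,\varphi_k\in\mathbb R^k_{\ge0}$ such that, for $0\le\ell\le k$,
$$q-e_\ell+\varphi_\ell\ \text{ is balanced},\qquad |\varphi_0|\le1,\qquad \|\varphi_\ell-\varphi_0\|_1\le1 .$$
The moves form a compact convex polytope. For $y\in\Delta$, put $\varphi(y)=(1-|y|)\varphi_0+\sum_{\ell\ge1}y_\ell\varphi_\ell$. Averaging the inequalities $(q-e_\ell+\varphi_\ell)\cdot a\ge0$ gives
$$(y-q)\cdot a\le\varphi(y)\cdot a\le\varphi(y)\cdot A\qquad\text{if $a$ is pairwise monotone and $a\le A$.}\tag{3}$$
So $\varphi(y)$ bounds the loss from overwriting the block $y$ by $q$.

**Standard moves.** Let $q$ be a probability vector. For $\ell\ge1$ let $q^\ell$ be $q$ with coordinate $\ell$ set to zero, and let $q^0=q$. Put $E_\ell=E(q^\ell)$. If the label $j$ is dominant in none of $q^0,\dots,q^k$, then
$$\varphi_0=E_0e_j,\qquad \varphi_\ell=(1-q_\ell)e_\ell+E_\ell e_j\quad(\ell\ge1)$$
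defines a move, the *standard move* $(q,j)$. Indeed, $q-e_\ell+\varphi_\ell=q^\ell+E_\ell e_j$ is balanced. The norm bounds hold because $E_0\le1$ and $|E_\ell-E_0|\le q_\ell$.

We first treat blocks of mass one.

**Lemma 3.** *For every probability vector $z$ and every $A\in\mathbb R^k_{\ge0}$, there is a move with*
$$q\ge bz,\qquad \varphi(z)\cdot A\le c\,q\cdot A,\qquad \varphi_0\cdot A\le c\,(q-bz)\cdot A .$$

*Proof.* Order the labels so that $z_1\ge\dots\ge z_k$.

For $k=2$, take
$$q=\frac{(2z_1,\,1)}{1+2z_1},\qquad\varphi_0=(q_1-q_2)e_2,\qquad\varphi_1=2q_2e_1,\qquad\varphi_2=2q_1e_2 .$$
This is a move: each $q-e_\ell+\varphi_\ell$ equals $(q_1,q_1)$ or $(q_2,q_2)$, and $\|\varphi_\ell-\varphi_0\|_1=1$ for $\ell=1,2$. We have $\varphi(z)=(q_1,\,4z_1z_2q_2)\le q$. We also have $\varphi_0\le q-z/2$, because $q_1\ge1/2$ and $2q_2-q_1=2z_2q_2\ge z_2/2$. This gives all three claims.

Let $k\ge3$, and put $r_\ell=z_\ell/(c+z_\ell)$. By concavity, $|r|\le1/(c+1/k)\le1$. Choose $\pi\ge0$ so that the numbers $q_\ell=\max\{r_\ell,\pi\}$ sum to one. Then $b\ge q_1\ge\dots\ge q_k$, and $q_\ell=r_\ell$ whenever $q_\ell>q_k$.

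Among the labels with $q_\ell=q_k$, let $j$ minimize $A_j$. Since $k\ge3$, this label is dominant in no $q^\ell$. Use the standard move $(q,j)$, for which
$$E_0=(2q_1-1)_+,\qquad E_1=(q_1+2q_2-1)_+,\qquad E_\ell=(2q_1+q_\ell-1)_+\quad(\ell\ge2).$$
Define the surplus vector $\gamma$ by
$$\gamma_\ell=cq_\ell-z_\ell(1-q_\ell)=(c+z_\ell)(q_\ell-r_\ell)\ge0 .$$
The choice of $j$ gives $\gamma\cdot A\ge|\gamma|A_j$. Moreover,
$$cq-\varphi(z)=\gamma-\Big(\sum_{\ell\ge1}z_\ell E_\ell\Big)e_j,\qquad c\,(q-bz)\ge\gamma,$$
where the inequality uses $1-q_\ell\ge1-b=bc$. Hence it suffices to prove
$$E_0\le|\gamma|\qquad\text{and}\qquad\sum_{\ell\ge1}z_\ell E_\ell\le|\gamma|.\tag{4}$$

If $q_1\le1/3$, every $E_\ell$ vanishes. So assume $q_1>1/3$. Then $q_1=z_1/(c+z_1)$ and $z_1>c/2>2/9$. Chebyshev's sum inequality and $c/(k-1)\ge\theta$ give
$$\sum_{\ell\ge2}z_\ell q_\ell\ge\frac{(1-z_1)(1-q_1)}{k-1}\ge\frac{\theta(1-z_1)}{c+z_1}.$$
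Therefore
$$|\gamma|=z\cdot q-\theta\ge\frac{z_1^2+\theta(1-z_1)}{c+z_1}-\theta=\frac{(z_1-\theta)^2}{c+z_1}.\tag{5}$$
The first half of (4) follows, since $2q_1-1=(z_1-c)/(c+z_1)$ and $(z_1-\theta)^2\ge z_1-\theta-\frac14\ge z_1-c$. The second half has two cases.

*Case $q_1+2q_2\le1$.* Here $E_1=0$, and for $\ell\ge2$,
$$E_\ell\le\frac{3q_1-1}2=\frac{2z_1-c}{2(c+z_1)}.$$
By (5), it suffices that $(1-z_1)(2z_1-c)\le2(z_1-\theta)^2$. Put $t=9z_1$. Since $c\ge7/9$ and $\theta\le2/9$, this follows from
$$2(t-2)^2-(9-t)(2t-7)=4t^2-33t+71>0,$$
which holds because the discriminant is $-47$.

*Case $q_1+2q_2>1$.* Here $q_2>1-q_1-q_2\ge q_k$, so $q_2=r_2$. Also $q_1\le1/2$. Otherwise $z_1>c$, so $z_2<\theta$ and $q_2<\theta$. That would give $q_1+2q_2<b+2\theta\le1$, where the last inequality is equivalent to $2c^2+c\ge2$.

Thus $1-q_\ell+E_\ell$ equals $2q_2$ for $\ell=1$, equals $2q_1$ for $\ell=2$, and is at most $1$ for $\ell\ge3$. Put $\sigma=z_1+z_2$. The case assumption and concavity give
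$$\frac23<q_1+q_2\le\frac{2\sigma}{2c+\sigma},$$
so $c<\sigma\le1$. Using $z_1q_2+z_2q_1=(c+\sigma)(q_1+q_2)-\sigma$, we obtain
$$\sum_{\ell\ge1}z_\ell(1-q_\ell+E_\ell)\le1-\sigma+\frac{2\sigma^2}{2c+\sigma}.$$
The right side is convex in $\sigma$. It equals $1-c/3\le c$ at $\sigma=c$, and $2/(2c+1)\le c$ at $\sigma=1$. So the left side is at most $c$. By the definition of $\gamma$, this is the second half of (4). ∎

Now consider a block $Zz$ of arbitrary mass $Z$. For $0\le u\le b$ and $0\le Z\le1$, define
$$\eta=1-u+\theta uZ,\qquad\delta=\eta-uZ=1-u-cuZ.\tag{6}$$
Then $0\le\delta\le\eta\le1$ and $\eta>0$.

**Lemma 4.** *Let $z$ be a probability vector, $0<Z\le1$ and $0<u\le b$. There is a single move such that, for all pairwise monotone $A$,*
$$\big((1-u)q-u\,\varphi(Zz)\big)\cdot A\ \ge\ \eta\delta\,z\cdot A .\tag{7}$$

*Proof.* By scaling, we may restrict $A$ to the polytope of pairwise monotone vectors in $[-1,1]^k$. The difference of the two sides is affine in the move and linear in $A$. By von Neumann's minimax theorem, it suffices to find a move for each fixed $A$.

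Put $S=z\cdot A$, and let $m=A_j$ be the smallest coordinate of $A$.

*Case $m\le\delta S$: use one label.* Put $w_i=1-u+uZz_i>0$. For $i\ne j$, the standard move $(e_i,j)$ has $\varphi_i=0$ and $\varphi_\ell=e_\ell+e_j$ for all other $\ell\ge0$. For this move, the left side of (7) is
$$w_i(A_i+m)-m-uZS .$$
We claim that some $i\ne j$ satisfies
$$w_i(A_i+m)\ge B:=\eta(S+m).\tag{8}$$
Given the claim, the left side of (7) is at least $\delta S-(1-\eta)m\ge\eta\delta S$, as required.

If $B\le0$, every $i\ne j$ satisfies (8) by pairwise monotonicity. Suppose $B>0$. By concavity,
$$\sum_i \frac{z_i}{w_i}\le\frac1{1-u+uZ/k}\le\frac1\eta .$$
If (8) failed for every $i$, we would get the contradiction
$$S+m=\sum_i z_i(A_i+m)<B\sum_i \frac{z_i}{w_i}\le S+m .$$
It remains to check that $i=j$ does not satisfy (8). This is clear if $m\le0$. If $m>0$, then $S>0$. Note that $2w_j-\eta\le\eta+2cuZ\le\eta+1-\delta$. Since $\delta<\eta\le1$,
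$$2w_jm-\eta m\le(\eta+1-\delta)\,\delta S<\eta S .$$
Thus $w_j(A_j+m)<B$, and the claim follows.

*Case $m>\delta S$: use Lemma 3.* Since $S\ge m$ and $0\le\delta<1$, we have $m>0$. So Lemma 3 applies to $z$ and $A$. For its move, put
$$H=(q-bz)\cdot A\ge(1-b)m\ge bc\,\delta S .$$
We have $\varphi(Zz)=Z\varphi(z)+(1-Z)\varphi_0$ and $q\cdot A=bS+H$. Hence the left side of (7) is at least
$$\delta\,q\cdot A-cu(1-Z)H=\delta bS+\Big(1-\frac ub\Big)H\ge(1-cu)\,\delta S\ge\eta\delta S .\qquad∎$$

For definiteness, we always use the lexicographically first move satisfying Lemma 4. It is a semialgebraic function of $(u,Z,z)$, and hence measurable.

## 3. Proof of Theorem 1

The extension $F$ is affine in each block. Its block gradient $\nabla_vF(x)$ is the expected marginal vector of $v$ when the other elements are sampled from $x$. So $\nabla_vF(x)$ is pairwise monotone.

If $x\le x'$ in $\mathcal D$, the two samples can be coupled so that the second extends the first. This gives the first inequality below, and integrating along the segment gives the second:
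$$\nabla F(x')\le\nabla F(x),\qquad F(x')-F(x)\le\langle\nabla F(x),x'-x\rangle.\tag{9}$$

**The action.** Time $t$ runs over $[-1,\alpha]$. The weight $u(t)=\alpha-\max\{t,0\}$ decreases from $\alpha$ to $0$. For each $v$, let $Z_v=|x_v|$, and let $\eta_v(u)$ and $\delta_v(u)$ be given by (6). Put
$$\rho_v(u)=\frac{\delta_v(u)}{\eta_v(u)}=1-\frac{uZ_v}{\eta_v(u)},\qquad\text{so that}\qquad\rho_v'(u)=-\frac{Z_v}{\eta_v(u)^2}.$$
The probability that $v$ is still unselected at time $t$ will be
$$s_v(t)=\begin{cases}\rho_v(\alpha)/\rho_v(u(t)),&\rho_v(\alpha)>0,\\ \max\{-t,0\},&\rho_v(\alpha)=0.\end{cases}$$
The second case occurs only if $\alpha=b$ and $Z_v=1$, and it is the only reason for including negative times. In both cases $s_v$ is Lipschitz and nonincreasing, goes from $1$ to $\rho_v(\alpha)$, and satisfies
$$|\dot u|\,s_vZ_v=|\dot s_v|\,\eta_v\delta_v\qquad(t\ne0).\tag{10}$$

At time $t<\alpha$, let $(q_v,\varphi_{v,0},\dots,\varphi_{v,k})$ be the move of Lemma 4 for the block $Zz=x_v$ and the weight $u(t)$. If $x_v=0$, then $s_v\equiv1$ and any fixed move will do. Define a path $p(t)$ by
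$$p_v(-1)=0,\qquad\dot p_v=|\dot s_v|\,q_v .$$
The action $p(x)$ is the endpoint of this path. Since $|p_v(t)|=1-s_v(t)$, the action has block masses $1-\rho_v(\alpha)$. This is (1).

**The comparison.** Fix $f$ and $y$. Define the hybrid $Y(t)\in\mathcal D$ and the potential $\Phi$ by
$$Y_v(t)=p_v(t)+s_v(t)\,y_v,\qquad\Phi(t)=(1-u)F(p(t))+u\,F(Y(t)).$$
Then $\Phi(-1)=(1-\alpha)f(0)+\alpha F(y)$ and $\Phi(\alpha)=F(p(x))$.

Put $A_v=\nabla_vF(p(t))$ and $a_v=\nabla_vF(Y(t))$. Both are pairwise monotone. By (9), we have $a_v\le A_v$ and $F(Y)-F(p)\le\sum_v s_vy_v\cdot A_v$. Also $\dot Y_v=|\dot s_v|(q_v-y_v)$. Using (3), we get for almost every $t$
$$\begin{aligned}-\dot\Phi&=|\dot u|\big(F(Y)-F(p)\big)+\sum_v|\dot s_v|\big[u\,(y_v-q_v)\cdot a_v-(1-u)\,q_v\cdot A_v\big]\\&\le\sum_v\Lambda_v(y_v),\end{aligned}$$
where $\Lambda_v$ is the affine function
$$\Lambda_v(h)=\Big[|\dot u|\,s_v\,h+|\dot s_v|\big(u\,\varphi_v(h)-(1-u)q_v\big)\Big]\cdot A_v .$$
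By (10) and Lemma 4, $\Lambda_v(x_v)\le0$. Hence
$$-\dot\Phi\le\sum_v\big(\Lambda_v(y_v)-\Lambda_v(x_v)\big).$$
Integrating over $[-1,\alpha]$ proves (2), with
$$g_f(x)_{v,\ell}=\frac1\alpha\int_{-1}^{\alpha}\Big[|\dot u|\,s_v\,e_\ell+u\,|\dot s_v|\,(\varphi_{v,\ell}-\varphi_{v,0})\Big]\cdot\nabla_vF(p(t))\,dt.\tag{11}$$
This vector is linear in $f$ and does not depend on $y$. ∎

## 4. Proof of Corollary 2

**Feasibility.** The mass in (1) is nondecreasing in $\alpha$, so consider $\alpha=1/(2-\theta\zeta)\le b$. Put $d=|x_v|-\zeta$ and $\lambda=1-\theta\zeta\in[0,1]$. Then
$$|p(x)_v|=\frac{\zeta+d}{1+\theta d}\le\zeta+\lambda d=\lambda|x_v|+(1-\lambda)\zeta,$$
because $(\zeta+\lambda d)(1+\theta d)=\zeta+d+\lambda\theta d^2$. Since $P$ is convex and down-closed, $x\in\mathcal K(P)$ implies $p(x)\in\mathcal K(P)$.

**Comparison with [1].** Let $(c',\omega,\mu)$ be admissible at level $\zeta$, and put $\chi(Z)=\mu Z+(1-\mu)\zeta$. The definition in [1, §§3.2–3.3] requires, among other things, that $c'>0$, $0\le\omega<1$ and $0\le\mu\le1$. It also requires:

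- for $k=2$, that $\chi(1)\ge1/c'$;
- for $k\ge3$, that for all $Z\in[0,1]$,
$$\chi(Z)\ge\frac{kZ}{kc'+Z}\qquad\text{and}\qquad\chi(Z)\ge\frac{Z(c'+3Z/2)}{(c'+Z)(c'+Z/2)}.$$

We claim that $c'\ge1-\theta\zeta$. For $k=2$, this follows from $\chi(1)\le1$. For $k\ge3$ and $\zeta=0$, use $\chi(Z)\le Z$ in the first test and let $Z\to0$. For $k\ge3$ and $\zeta>0$, evaluate both tests at $Z=\zeta$, where $\chi(\zeta)=\zeta$. They give
$$c'\ge1-\frac\zeta k\qquad\text{and}\qquad c'\ge\frac{2-3\zeta+\sqrt{(\zeta+6)^2-32}}4 .$$
The last expression is concave in $\zeta$, so it lies above its chord from $(0,1)$ to $(1,(\sqrt{17}-1)/4)$. Together the two bounds give the claim.

Consequently $\alpha=(1-\omega)/(1+c')\le\alpha_k(\zeta)$. Every value of $\underline\alpha_k$ comes from an admissible triple, so $\underline\alpha_k\le\alpha_k$. Finally, apply Theorem 1 with this $\alpha$. Since $1-\alpha\ge c'/(1+c')$ and $f(0)\ge0$, inequality (2) gives Theorem A. ∎

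## 5. Algorithms

As in [1], we work in real arithmetic and count objective queries and projections onto $\mathcal K(P)$. Let $\zeta\mathbf 1\in P$ and $\alpha=\alpha_k(\zeta)$. Let $L$ bound the absolute value of every marginal gain.

### Sampling the action

By Farkas' lemma, (7) holds for all pairwise monotone $A$ exactly when $(1-u)q-u\varphi(Zz)-\eta\delta z$ is a nonnegative combination of the vectors $e_i+e_j$ with $1\le i<j\le k$. So each move is found by linear programming in $O(k^2)$ variables, without querying $f$.

The integral defining the action need not be evaluated. Give each element an independent clock $\tau_v\in[-1,\alpha]\cup\{\infty\}$ with $\Pr(\tau_v>t)=s_v(t)$. Replace each nonzero block $p_v(t)$ by $(1-s_v(t))\,q_v(\tau_v)$, where $\tau_v$ is conditioned on $\tau_v\le t$. These random blocks are independent, and they have the same masses and means as the original ones. Feasibility and the expected values of $F$ and $\nabla F$ are therefore unchanged.

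### Estimating the field

Draw the clocks $\tau_v$, and an independent $\tau$ uniform on $[0,\alpha]$, so that $\Pr(\tau>t)=u(t)/\alpha$. Start from the empty labeling.

1. Visit the elements with $\tau_v<\tau$ in order of their clocks. Query the marginal vector $\hat A_v$ at the current labeling. Using the move at time $\tau_v$, set $\hat g_{v,\ell}=(\varphi_{v,\ell}-\varphi_{v,0})\cdot\hat A_v$ and give $v$ a label drawn from $q_v$.
2. For each remaining element, query its marginal vector $\hat A_v$ at the final labeling and set $\hat g_v=\hat A_v$.

Put $t_v=\min\{\tau,\tau_v\}$. Given $\tau$ and $\tau_v$, the mean of $\hat A_v$ is $\nabla_vF(p(t_v))$. The time $t_v$ has density $|\dot u|s_v/\alpha$ on the event $\tau<\tau_v$, and density $u|\dot s_v|/\alpha$ on the event $\tau_v<\tau$. So $\mathbb E\hat g=g_f(x)$ by (11).

The scan uses $nk+1$ values of $f$. In both steps $\hat g_v=M_v\hat A_v$, where the matrix $M_v$ is independent of $f$ and has rows of $\ell_1$-norm at most $1$. In particular, $|\hat g_{v,\ell}|\le L$.

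The sampled labelings do not depend on $f$, so we can subsample as in [1]. Each row of the table modifies the scan and remains unbiased. The last column is a bound $U$ on $\mathbb E\|\hat g\|_2^2$. It follows from the row bound and its consequence $\|M_v\|_{\mathrm F}^2\le k$.

| Feedback | Estimate | $U$ |
|---|---|---|
| $nk+1$ values | The full scan. | $nkL^2$ |
| One gradient | Keep one uniform block $v$, equal to $nM_v\nabla_vF(p(t_v))$. The query is feasible because $p(t_v)\le p(x)$. | $n^2kL^2$ |
| Two values | Keep one uniform block $v$, equal to $nk\hat A_{v,i}M_ve_i$ for a uniform label $i$. | $n^2k^2L^2$ |
| One value, with $0\le f\le f_{\max}$ | As for two values, but replace $\hat A_{v,i}=f(X')-f(X)$ by $2f(X')$ or $-2f(X)$, with equal probability. | $4n^2k^2f_{\max}^2$ |

### Online and offline guarantees

We use the reduction to online linear optimization of [10]. In round $r$, an adversary chooses $f_r$, possibly depending on earlier rounds. The learner plays $p(x_r)$, obtains the estimate $\hat g_r$, and updates $x_r\in\mathcal K(P)$ by projected gradient ascent.

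**Corollary 5.** *In each of the four feedback models,*
$$\mathbb E\Big[\alpha\max_{y\in\mathcal K(P)}\sum_{r=1}^TF_r(y)+(1-\alpha)\sum_{r=1}^Tf_r(0)-\sum_{r=1}^TF_r(p(x_r))\Big]\le2\alpha\sqrt{2nUT}.$$

*Proof.* Assume $U>0$, since otherwise the objectives are constant. The diameter of $\mathcal K(P)$ is at most $D=\sqrt{2n}$. With step size $\kappa$, projected gradient ascent satisfies [15]
$$\sum_r\langle\hat g_r,y-x_r\rangle\le\frac{D^2}{2\kappa}+\frac\kappa2\sum_r\|\hat g_r\|_2^2\qquad\text{for all }y\in\mathcal K(P).$$
For $\kappa=D/\sqrt{UT}$, the right side has mean at most $D\sqrt{UT}$.

The errors $\xi_r=g_{f_r}(x_r)-\hat g_r$ are martingale differences with second moment at most $U$. Hence
$$\mathbb E\max_y\sum_r\langle\xi_r,y-x_r\rangle=\mathbb E\max_y\Big\langle\sum_r\xi_r,\,y-x_1\Big\rangle\le D\sqrt{UT}.$$
Add the two bounds and apply (2) in each round. ∎

Offline, take $f_r=f$, use the full scan, and return the action of a uniformly random round. After $O(n^2k/\varepsilon^2)$ rounds, its expected value is at least
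$$\alpha\max_{\mathcal K(P)}F+(1-\alpha)f(0)-\varepsilon L .$$
Here $L$ may be taken to be the largest marginal gain at the empty labeling. Diminishing marginals give the upper bound $L$ everywhere, and pairwise monotonicity then gives the lower bound $-L$.

**Corollary 6.** *Nonnegative $k$-submodular maximization under a matroid constraint has a randomized $(1/2-\varepsilon)$-approximation using polynomially many value queries and projections. The ratio is $\alpha_k(\zeta)-\varepsilon$ if the independence polytope $P$ contains $\zeta\mathbf 1$.*

*Proof.* Delete the loops of the matroid, so that $L\le\mathrm{OPT}$. Run the offline algorithm and apply the rounding theorem of [14], also stated as [12, Lemma 2.4]. Given $x\in\mathcal K(P)$, it returns, without value queries, a random labeling $X$ with independent support and $\mathbb Ef(X)\ge F(x)$. ∎

Since this rounding does not query $f$, Corollary 5 also holds for integral play under a matroid constraint. The further rounding and enumeration arguments of [1, §5] are applications of Theorem A, and we do not repeat them.
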